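# The Hausdorff Dimension of Regular Sets of Trees Is Computable, but Their Hausdorff Measure Is Not

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the size of regular languages of infinite trees in the metric for which the one-dimensional Hausdorff measure is the coin-flipping measure. We give an algorithm that computes the Hausdorff dimension of every regular language to any prescribed precision. In contrast, for every rational $0<s<1$ the $s$-dimensional Hausdorff measure is uncomputable, already for deterministic automata. We also prove that (1) the dimension of a regular language is approximated by its compact subsets, (2) it is decidable whether the dimension is $0$ and whether it is $1$, and (3) a regular language of positive dimension may contain no closed regular set of positive dimension.

## 1 Introduction

A set of infinite binary trees over a finite alphabet $\Sigma$ is *regular* if it is definable in monadic second-order logic (MSO), or equivalently by a parity tree automaton. Michalewski and Mio [MM] asked for an algorithm computing the probability $\mu(L)$ that a tree with independent uniform labels lies in a regular language $L$. They gave one for game automata. Niwiński, Parys and Skrzypczak [NPS] later gave one for all regular languages.

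Probability does not distinguish between null sets, and many natural languages are null. The standard finer invariants are the Hausdorff measures $\mathcal H^s$ and the Hausdorff dimension. For regular sets of infinite words both can be computed [MeS, St], and this work of Staiger is the precedent named in [MM]. On trees we use the metric in which the diameter of a cylinder equals its probability, so that $\mathcal H^1=\mu$. The question of [MM] is then the case $s=1$ of the first problem below.

**Measure Problem:** can $\mathcal H^s(L)$ be computed from an automaton for $L$?

**Dimension Problem:** can $\dim L$ be computed from an automaton for $L$?

The qualitative versions of the second problem ask whether $\dim L=0$ and whether $\dim L=1$.

### 1.1 Main Results

The Dimension Problem has a positive solution for all regular languages.

**Theorem 1.** *There is an algorithm which, given an MSO sentence or a parity tree automaton defining $L$, and a rational $\varepsilon>0$, returns a rational number within $\varepsilon$ of $\dim L$.*

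The Measure Problem is solvable at $s=1$ by [NPS]. It is also solvable at $s=0$, where it amounts to counting [Ni, BKR]. It is unsolvable at every rational in between.

**Theorem 2.** *Fix an alphabet with at least two letters and a rational $0<s<1$. Given a deterministic safety automaton whose language $L$ is promised to satisfy $\dim L=s$ and $\mathcal H^s(L)\in\{0,\infty\}$, it is undecidable which of the two values $\mathcal H^s(L)$ takes.*

So Staiger's theorem on Hausdorff measure fails for trees, even if only approximations are required. The proof of Theorem 1 has three further consequences.

**Proposition 3.** *The dimension of a nonempty regular language is the supremum of the dimensions of its compact subsets.*

**Proposition 4.** *It is decidable whether a regular language has dimension $0$, and whether it has dimension $1$.*

**Proposition 5.** *Some deterministic language of positive dimension has only closed regular subsets of dimension $0$.*

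Properties like Proposition 3 are classical for analytic sets [Da]. Regular tree languages need not be analytic, however, and for co-analytic subsets of the Cantor set the property is not provable in ZFC [Sl].

### 1.2 The Algorithm

We associate with an automaton a sequence of finite optimisation problems, called *entropy programs* (Section 3). Each program maximises an entropy over probability distributions on pieces of runs of a fixed height $k$. Its value exceeds the dimension by at most $O(1/k)$, with an explicit constant (Section 4).

There are three difficulties.

- A tree may have many runs, and only its labels may be counted. We condition on the state once every $k$ levels, and stagger these levels across the tree so that little information is lost at any one depth.
- Acceptance concerns all branches, while entropy sees only typical ones. We first satisfy the parity condition on almost every branch, and then repair the run on a small set.
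- A run can divide its branches among several recurrent behaviours, but the attainable proportions do not form a convex set. We enumerate the first $k$ levels exactly and use a convex relaxation only below them.

### 1.3 Related Work

Probabilities were computed for deterministic automata in [CDK], for game automata in [MM], for weak MSO in [NPrS], and in general in [NPS]. We use [NPS] only for the second half of Proposition 4.

Up to normalisation, our metric is the usual one for groups acting on rooted trees [AV] and for tree-shifts, whose box dimension is the entropy of Petersen and Salama [PS]. The closest earlier result is due to Ban, Lai and Wu [BLW]. They give a formula for the Hausdorff dimension of an irreducible Markov hom tree-shift, in which one irreducible matrix prescribes the allowed parent–child pairs of labels. For reducible matrices they give an upper bound. A formula for a further family of Markov tree-shifts appears in [AMS]. These sets are closed and have no hidden states. Theorem 1 covers all sofic tree-shifts, and non-Borel languages as well. The role of periods, and the combination of covers by types with mass distributions, are already present in [BLW].

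From the theory of Markov decision processes we borrow end components [dA] and flow equations [EKVY]. The idea of falling back on a surely winning strategy after an unlikely history comes from [AKV, BRR].

## 2 Background in Measure and Automata Theory

### 2.1 Hausdorff measure and dimension

Let $b=|\Sigma|\ge2$. All logarithms and entropies are to base $b$. *Nodes* are words in $V=\{0,1\}^*$, and $|v|$ is the *depth* of $v$. A *tree* is a map $t:V\to\Sigma$.

There are $N_n=2^n-1$ nodes of depth less than $n$. A labelling $p$ of these nodes is a *prefix of height $n$*. We write $t|n$ for the prefix of $t$ of height $n$, and $[p]$ for the cylinder of trees extending $p$. Thus $\mu[p]=b^{-N_n}$.

The distance between distinct trees $t,t'$ is $b^{-N_n}$, where $n$ is largest with $t|n=t'|n$. For $s>0$ this gives
$$\mathcal H^s(X)=\lim_{m\to\infty}\ \inf\Big\{\sum_i\mu[p_i]^s : X\subseteq\bigcup_i[p_i],\ \text{all } p_i \text{ of height}\ge m\Big\}.$$
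The dimension is $\dim X=\inf\{s>0:\mathcal H^s(X)=0\}\in[0,1]$. The dimension of a countable union is the supremum of the dimensions of its members.

We use three standard facts. The first is the mass distribution principle; for the other two see [CT].

**(F1)** If a finite Borel measure $\nu$ on a closed set $X$ satisfies $\nu[p]\le C\mu[p]^s$ for all prefixes of large height, then $\mathcal H^s(X)\ge\nu(X)/C$.

**(F2)** Over an alphabet of size $a$, at most $(M+1)^a\,b^{Mh}$ words of length $M$ have an empirical distribution of entropy at most $h$.

**(F3)** For $0<\varepsilon\le\frac12$, at most $b^{\eta(\varepsilon)N}$ words in $\Sigma^N$ differ from a given word in at most $\varepsilon N$ places. Here $\eta(\varepsilon)=\varepsilon-\varepsilon\log\varepsilon-(1-\varepsilon)\log(1-\varepsilon)$, which tends to $0$ with $\varepsilon$.

### 2.2 Parity tree automata

A nondeterministic parity automaton $\mathcal A=\langle\Sigma,Q,q_0,\Delta,\pi\rangle$ has transitions $\Delta\subseteq Q\times\Sigma\times Q\times Q$ and priorities $\pi:Q\to\mathbb N$. A transition has a source, a letter and two targets.

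A *run from $q$* labels the nodes by transitions. The source at the root is $q$, and the sources at the two children of a node are the two targets at that node. The *state* of a node is the source of its transition, and the letters form the tree read by the run. A run is *accepting* if on every branch the largest priority seen infinitely often is even. The language of $\mathcal A$ consists of the trees read by accepting runs from $q_0$.

A *safety* automaton has all priorities $0$. A *deterministic* automaton has at most one transition for each source and letter.

MSO sentences and alternating automata translate effectively into nondeterministic automata, and emptiness is decidable [Ra, MuS]. So for a nonempty language we may assume that $\mathcal A$ is *trim*: every state is reachable from $q_0$ and has an accepting run. Throughout Sections 3 and 4, $\mathcal A$ is trim and $L$ is its language.

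A *random branch* is a sequence of fair bits, independent of all other random choices. Following a random branch turns $\mathcal A$ into a Markov decision process whose actions are the transitions.

## 3 Introduction to entropy programs

### 3.1 End components

A nonempty set $C\subseteq\Delta$ is an *end component* if all its targets are among its sources, and the graph with an edge from the source to each target of every transition in $C$ is strongly connected. It is *good* if the largest priority of its states is even.

The union of two good end components with a common state is again a good end component. Hence the maximal ones have disjoint sets of states. We call them *components*. Their transitions are called *inner*, and $Q^\circ$ is the set of their states. A run is *inner* if all its transitions are inner. Such a run stays in one component.

**Lemma 6** (cf. [dA]). *In an accepting run, the proportion of nodes of depth $m$ with a non-inner transition tends to $0$ as $m\to\infty$.*

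*Proof.* On almost every branch, each transition met infinitely often is followed infinitely often by each of the two directions. The transitions met infinitely often on such a branch form an end component, which is good because the run is accepting. So almost every branch eventually uses only inner transitions. Apply bounded convergence. ∎

The graph of each component has a period, and its states split into that many cyclic classes. We call these simply *classes*. Let $D$ be the least common multiple of all the periods.

The class at the end of an inner path depends only on the class at its start and on its length modulo $D$. Paths whose length is divisible by $D$ return to the same class. For every positive multiple $k$ of $D$, the graph of inner paths of length $k$ on a class is strongly connected and aperiodic.

### 3.2 The program and its value

Fix $e\in\mathbb N$ and put $k=2^eD$. A *block* $B$ is the restriction of a run to the nodes of depth less than $k$. It is *inner* if all its transitions are. A block has

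- a root state $\operatorname{rt}(B)$;
- a prefix of letters $B|j$ of each height $j\le k$;
- a *frontier law* $\operatorname{fr}(B)$, the distribution of the state at a uniformly chosen node of depth $k$.

For a distribution $P$ on blocks, let $\operatorname{rt}(P)$ be the law of the root state, and let $\operatorname{fr}(P)=\sum_BP(B)\operatorname{fr}(B)$. We call $P$ *stationary* if $\operatorname{rt}(P)=\operatorname{fr}(P)$.

For a block $B_0$ with root state $q_0$, let $Z(B_0)$ be the polytope of probability vectors $z$ on $Q$ of the form
$$z=\operatorname{fr}(B_0)+\sum_Bx_B\big(\operatorname{fr}(B)-\mathbf 1_{\operatorname{rt}(B)}\big),\qquad x_B\ge0,\tag{1}$$
where $B$ ranges over all blocks. The *weight vector* of a distribution $z$ on $Q^\circ$ lists the masses $z(K)$ of the classes $K$. Let $W_k$ be the set of weight vectors of those $z\in\bigcup_{B_0}Z(B_0)$ that are concentrated on $Q^\circ$.

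**Definition 7 (Entropy program).** A distribution $P$ on inner blocks is *feasible* if it is stationary and the weight vector of $\operatorname{rt}(P)$ belongs to $W_k$. Put $c=1+\log|Q|$. For $B$ drawn from $P$, define
$$H_j(P)=H\big(B|j\ \big|\ \operatorname{rt}(B)\big),\qquad \operatorname{val}(P)=\min_{1\le j\le k}\frac{H_j(P)+c}{2^j}.$$
The *value* $\alpha_k$ of the program is the maximum of $\operatorname{val}(P)$ over feasible $P$.

The next two lemmas connect the constraints with runs.

**Lemma 8.** *Let $\rho$ be a run from $q_0$ in which the proportion of non-inner transitions at depth $m$ tends to $0$. Let $P_i$ be the law of the block of $\rho$ rooted at a uniformly chosen node of depth $ik$. Then every limit point of the averages $(P_1+\dots+P_M)/M$ is feasible.*

*Proof.* The $P_i$-probability of a non-inner block tends to $0$. Since $\operatorname{fr}(P_i)=\operatorname{rt}(P_{i+1})$, the root and frontier laws of the $M$-th average differ by $O(1/M)$. So every limit point is a stationary distribution on inner blocks.

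Let $B_0$ be the top block of $\rho$. Then $\operatorname{rt}(P_1)=\operatorname{fr}(B_0)$, and
$$\operatorname{rt}(P_{i+1})=\operatorname{rt}(P_i)+\sum_BP_i(B)\big(\operatorname{fr}(B)-\mathbf 1_{\operatorname{rt}(B)}\big).$$
Hence all these root laws lie in $Z(B_0)$, which is closed and convex. ∎

**Lemma 9.** *Let $z\in Z(B_0)$. There is a random procedure which starts with $B_0$ and, independently at each frontier node, either stops or attaches a further block, with the following property. A random branch almost surely meets a stop node, and the state of that node has law $z$.*

*Proof.* Take $x_B$ as in (1), and put $m(q)=z(q)+\sum_{\operatorname{rt}(B)=q}x_B$. Then $m=\operatorname{fr}(B_0)+\sum_Bx_B\operatorname{fr}(B)$. At a frontier node in state $q$, stop with probability $z(q)/m(q)$, and attach a block $B$ with root state $q$ with probability $x_B/m(q)$. Only states with $m(q)>0$ are ever met.

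Along a random branch, the frontier states form a Markov chain with a substochastic matrix $T$ satisfying $m=\operatorname{fr}(B_0)+mT$. The vector of expected numbers of visits is therefore $\sum_i\operatorname{fr}(B_0)T^i\le m$. It is finite, so the chain stops almost surely. It stops in $q$ with probability at most $z(q)$. Both distributions have total mass $1$, so they are equal. ∎

We also need a reference distribution $U^K$ for each class $K$. At every node, independently, choose uniformly among the inner transitions from the current state. Observed every $D$ steps along a random branch, this gives an irreducible aperiodic Markov chain on $K$. Let $U^K$ be the law of a block generated in this way, with root state drawn from the invariant law of that chain. Then $U^K$ is stationary, and it gives positive probability to every inner block with root state in $K$.

### 3.3 How to compute the value

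The feasible set is an effectively given finite union of rational polytopes. It is nonempty by Lemmas 6 and 8. The function $\operatorname{val}$ is computable and has a computable modulus of continuity. Hence $\alpha_k$ exists, and the following procedure approximates it.

**Algorithm 1** (the value of an entropy program).

```text
input:  a trim automaton, k = 2^e·D, a rational δ > 0
output: a rational within δ of α_k
  list the components, the classes and the blocks
  compute the polytopes whose union is the feasible set
  choose a finite set of rational feasible points on which the
      maximum of val is within δ/2 of α_k
  return that maximum, evaluated to precision δ/2
```

## 4 From Parity Automata to Entropy Programs

**Theorem 10 (Correctness of the reduction).** *For $k=2^eD$,*
$$\alpha_k-(c+1)2^{-e}\ \le\ \sup\{\dim X: X\subseteq L\text{ compact}\}\ \le\ \dim L\ \le\ \alpha_k.$$

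The middle inequality is trivial. We prove the other two in turn.

### 4.1 The upper bound

Fix $\varepsilon>0$. For a prefix of height $n$ and $j\le n$, its *$j$-windows* are the $2^{n-j}$ prefixes of height $j$ rooted at depth $n-j$. Let $G_n$ be the set of prefixes of height $n$ for which there is $1\le j\le\min(k,n)$ such that the empirical distribution of the $j$-windows has entropy at most $\alpha_k2^j-1+\varepsilon$.

For each $j$ there are fewer than $b^{2^{n-j}}$ ways to label the nodes above the windows. So (F2) gives
$$|G_n|\le k\,(2^n+1)^{b^{N_k}}\,b^{(\alpha_k+\varepsilon)2^n}.$$
Consequently $\sum_n|G_n|\,b^{-(\alpha_k+2\varepsilon)N_n}<\infty$. It suffices to show that every $t\in L$ has $t|n\in G_n$ for infinitely many $n$, since then $\mathcal H^{\alpha_k+2\varepsilon}(L)=0$.

Take an accepting run on $t$. Let $P_i$ be as in Lemma 8, and let $P$ be a limit point of their averages. By Lemmas 6 and 8, $P$ is feasible. So some $j$ satisfies $H_j(P)+c\le\alpha_k2^j$.

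Write $h(P')$ for the unconditional entropy of $B|j$ under a distribution $P'$. Then
$$h(P)\le H_j(P)+\log|Q|\le\alpha_k2^j-1.$$
Since $h$ is concave and continuous, $h(P_i)\le h(P)+\varepsilon$ for infinitely many $i$. Now $h(P_i)$ is the entropy of the empirical distribution of the $j$-windows of $t|(ik+j)$. Hence $t|(ik+j)\in G_{ik+j}$ for these $i$. ∎

### 4.2 The lower bound

Take an optimal feasible distribution, with weight vector $w$, and mix it with a small multiple of $\sum_Kw_KU^K$. We obtain feasible distributions $P$ with $\operatorname{val}(P)$ arbitrarily close to $\alpha_k$, which give positive probability to every inner block rooted in a class with $w_K>0$. Fix such a $P$ and put
$$s=\operatorname{val}(P)-(c+1)2^{-e}.$$
We may assume $s>0$. We will find compact subsets of $L$ whose dimension is at least $s$ up to an arbitrarily small error.

For $w_K>0$ and $q\in K$, let $P^K$ and $P_q$ be $P$ conditioned on $\operatorname{rt}(B)\in K$ and on $\operatorname{rt}(B)=q$, respectively. The matrix with rows $\operatorname{fr}(P_q)$, $q\in K$, is irreducible and aperiodic. By stationarity its invariant law is $\operatorname{rt}(P^K)$.

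For each residue $r$ modulo $D$, define
$$g_r(K)=2^{-e}\sum_{\substack{1\le j\le k\\ j\equiv r\ (\mathrm{mod}\ D)}}2^{-j}H_j(P^K).$$
The sum has $2^e$ terms, so $g_r(K)\in[0,1]$. Since $H_j(P)=\sum_Kw_KH_j(P^K)$ and $\sum_{j\ge1}2^{-j}=1$,
$$\sum_Kw_K\,g_r(K)\ \ge\ \operatorname{val}(P)-c\,2^{-e}.\tag{2}$$

**Step 1: reaching the classes.** Choose $B_0$ and $z\in Z(B_0)$ with weight vector $w$, and run the procedure of Lemma 9. Write $K(u)$ for the class of the state at a stop node $u$. Almost surely $w_{K(u)}>0$ for every such $u$.

The random variable $\sum_u2^{-|u|}g_r(K(u))$ has the left side of (2) as its mean. It is the average of $2^k$ independent variables with values in $[0,1]$, one for each frontier node of $B_0$. By Chebyshev's inequality, the probability that it deviates from its mean by at least $2^{-e}$ for some $r$ is at most
$$D\cdot2^{-k-2}\cdot4^e\le k^2\,2^{-k-2}<1.$$
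Hence there are an outcome of the procedure and a finite set $A$ of its stop nodes such that
$$\sum_{u\in A}2^{-|u|}g_r(K(u))>s\quad\text{for every } r.\tag{3}$$
Keep the transitions of this outcome at the proper ancestors of nodes of $A$. Fill every subtree that branches off these paths with a fixed accepting run. Only the subtrees at the nodes of $A$ remain to be defined. The depths of these nodes are multiples of $k$.

**Step 2: a random run.** For $x\in\{0,1\}^e$, let $\langle x\rangle\in\{0,\dots,2^e-1\}$ be its binary value. The *seeds* below $u\in A$ are the nodes $uxy$ with $|x|=e$ and $|xy|=k+D\langle x\rangle$. Extend the run from $u$ down to these seeds by fixed inner transitions.

The seeds below $u$ have states in $K(u)$. For each $0\le i<2^e$, those whose depth is congruent to $Di$ modulo $k$ satisfy
$$\sum_{\sigma}2^{-|\sigma|}=2^{-|u|-e}.\tag{4}$$

At each seed, in state $q$, attach an independent block with law $P_q$. Do the same at the frontier nodes of these blocks, and continue forever. This gives a random run $\rho$, which reads a random tree $t$. The positions of the block roots are not random.

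A random branch of $\rho$ almost surely satisfies the parity condition. This is clear if it meets no seed. If it meets a seed in class $K$, the blocks along it form an irreducible Markov chain on the inner blocks rooted in $K$. Every state of the component occurs in one of these blocks. So almost surely the branch visits all states of the component infinitely often, and their largest priority is even.

**Step 3: the information in a prefix.** For a block $B$ with root state $q$, let
$$\varphi_j(B)=-\log P_q\{B':B'|j=B|j\}.$$
For $n$ larger than the depth of every seed, put
$$I_n=\sum_v\varphi_{n-|v|}(B_v),$$
where $v$ ranges over the roots of the random blocks with $n-k\le|v|<n$, and $B_v$ is the block at $v$. We claim that every prefix $p$ of height $n$ satisfies
$$\Pr[\,t|n=p\text{ and }I_n\ge sN_n\,]\le b^{-sN_n}.\tag{5}$$

Condition on all random blocks rooted at depths less than $n-k$. This fixes the states at the nodes $v$ in the sum, and the blocks $B_v$ are then independent. The prefix $p$ prescribes each $B_v|(n-|v|)$. On the event $t|n=p$, the value of $I_n$ is therefore a number $I$ determined by $p$ and the conditioning, and this event has conditional probability at most $b^{-I}$. This proves (5).

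Next we show that almost surely
$$I_n\ge sN_n\quad\text{for all large } n.\tag{6}$$

Fix a seed in class $K$ and an index $j$. Consider the average of $\varphi_j$ over the $2^{ik}$ blocks rooted $ik$ levels below the seed. Condition on the states $\lfloor i/2\rfloor k$ levels below the seed. The average is then a mean of $2^{\lfloor i/2\rfloor k}$ independent, uniformly bounded variables. By the convergence theorem for Markov chains, their expectations tend to $H_j(P^K)$ uniformly as $i\to\infty$. By Chebyshev's inequality and the Borel–Cantelli lemma, the average tends to $H_j(P^K)$ almost surely.

Thus a seed $\sigma$ in class $K$ contributes
$$2^{n-|\sigma|}\big(2^{-j}H_j(P^K)+o(1)\big)$$
to $I_n$, where $1\le j\le k$ and $j\equiv n-|\sigma|\pmod k$. By (4), the seeds below $u$ give equal total weight to all $j\equiv n\pmod D$. Summing over the finitely many seeds gives, almost surely,
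$$2^{-n}I_n=\sum_{u\in A}2^{-|u|}g_{n\bmod D}(K(u))+o(1).$$
Now (3) implies (6).

**Step 4: repairing the run.** Fix $0<\varepsilon\le\frac12$. The sequence of priorities on a random branch of $\rho$ is almost surely accepting. By inner regularity of its law, there is a closed set $F$ of accepting priority sequences that contains it with probability at least $1-\varepsilon^2$.

In an arbitrary run from $q_0$, call a node *lost* if the sequence of priorities from the root to that node is not an initial segment of a member of $F$. Replace the subrun at each minimal lost node by a fixed accepting run from its state.

The resulting run is accepting. Indeed, a branch either enters one of the inserted runs, or has no lost node and so has its priority sequence in the closed set $F$. The repair is a continuous map on the compact space of runs from $q_0$. Therefore the trees read by repaired runs form a compact set $X\subseteq L$.

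Let $\hat t\in X$ be the tree obtained by repairing $\rho$. By Markov's inequality, with probability at least $1-\varepsilon$ the branches of $\rho$ that contain a lost node have measure at most $\varepsilon$. In that case $t|n$ and $\hat t|n$ differ in at most $\varepsilon N_n$ nodes, for every $n$.

Let $E$ be the event that this happens and that $I_n\ge sN_n$ for all $n\ge n_0$. By (6), $\Pr[E]>0$ for a large enough $n_0$. Define $\nu(Y)=\Pr[E\text{ and }\hat t\in Y]$. By (5) and (F3), every prefix $p$ of height $n\ge n_0$ satisfies
$$\nu[p]\le b^{\eta(\varepsilon)N_n}\,b^{-sN_n}.$$
By (F1), $\dim X\ge s-\eta(\varepsilon)$. Letting $\varepsilon\to0$ and $\operatorname{val}(P)\to\alpha_k$ completes the proof of Theorem 10. ∎

### 4.3 The algorithm

Letting $e\to\infty$ in Theorem 10 proves Proposition 3. Theorem 10 also shows that the following procedure is correct, which proves Theorem 1.

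**Algorithm 2** (the dimension of a regular language).

```text
input:  an MSO sentence or parity automaton for L, a rational ε > 0
output: a rational within ε of dim L
  if L is empty, return 0
  construct a trim nondeterministic automaton for L, and compute D
  choose e with (|Q|+2)·2^(−e) ≤ ε/2
  return the output of Algorithm 1 for k = 2^e·D and δ = ε/2
```

### 4.4 The qualitative problems

For $q\in Q^\circ$, let $S_q$ be the set of trees read by inner runs from $q$. It is closed, regular and nonempty. Put $Q^+=\{q\in Q^\circ:\mu(S_q)>0\}$.

**Lemma 11.**

1. *$\dim L>0$ if and only if some $S_q$ contains two trees.*
2. *$\dim L=1$ if and only if in some run from $q_0$, not necessarily accepting, almost every branch meets $Q^+$.*

The first condition is decidable by Rabin's theorem. The theorem of [NPS] says that the probability of a regular tree language is an algebraic number computable from an automaton, so $Q^+$ can be computed. The second condition then asks for almost-sure reachability in a finite Markov decision process. In such a process the optimal probability of reaching a set is computable and is attained by a positional strategy [BK, Ch. 10]. Thus Lemma 11 proves Proposition 4.

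*Proof of (1).* If every $S_q$ is a singleton, then $H_j(P)=0$ for all feasible $P$. So $\alpha_k=c\,2^{-k}$, which tends to $0$.

Conversely, suppose two trees in $S_q$ have different prefixes of height $j_0$. Take a run from $q_0$ that has state $q$ at a node $v$, is inner below $v$, and is accepting in the subtrees branching off the path to $v$. At depths divisible by $D$, the descendants of $v$ have states in a single class $K$. By Lemmas 6 and 8, for each $k$ there is $w\in W_k$ with $w_K\ge2^{-|v|}$. The distribution $P=\sum_{K'}w_{K'}U^{K'}$ is feasible.

Under $U^K$, the law of the state at a random node of depth $i$ is $D$-periodic in $i$. So among any $D$ consecutive depths there is one where it gives $q$ probability at least $\gamma$, for a constant $\gamma>0$ independent of $k$. Uniformly chosen inner transitions from $q$ produce a prefix of height $j_0$ with some entropy $h_0>0$.

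Let $j_0+D\le j\le k$, and pick such a depth $i$ with $j-j_0-D<i\le j-j_0$. Given the transitions above depth $i$, the subtrees at depth $i$ are independent. Hence
$$H_j(U^K)\ge2^{j-j_0-D}\gamma h_0.$$
For $j<j_0+D$ we have $c\,2^{-j}\ge2^{-j_0-D}$. Thus $\operatorname{val}(P)$ has a positive lower bound independent of $k$, and $\dim L>0$. ∎

*Proof of (2).* Suppose such a run exists. The set $S_q$ is a finite union over the inner transitions from $q$, so each $q\in Q^+$ has an inner transition with both targets in $Q^+$. Modify the run to use only these transitions once $Q^+$ is reached. Lemma 8 then gives $w\in W_k$ supported on classes that meet $Q^+$.

For each such class $K$, pick $q\in K\cap Q^+$ and draw a tree from $\mu$ conditioned on $S_q$. Take its lexicographically least inner run from $q$, which is a Borel function of the tree. Consider the laws of the blocks of this random run at uniformly chosen nodes of depth $ik$. As in Lemma 8, a limit point $P^K$ of their averages is a stationary distribution on inner blocks rooted in $K$.

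Under $P^K$ the letters are independent and uniform. This is because $S_q$ can be approximated in measure by sets depending on finitely many nodes, and such sets are independent of all sufficiently deep blocks. Hence $P=\sum_Kw_KP^K$ is feasible, and
$$H_j(P)\ge N_j-\log|Q|=2^j-c.$$
So $\alpha_k\ge1$ for all $k$, and $\dim L=1$.

Conversely, suppose $\dim L=1$, so that $\alpha_k\ge1$ for all $k$. Let $P$ be optimal, and put $z_k=\operatorname{rt}(P)$. Let $\mu_k(q)$ be the proportion of prefixes of height $k$ that extend to a tree in $S_q$. Since $S_q$ is closed, $\mu_k(q)$ decreases to $\mu(S_q)$. We have
$$N_k-\log|Q|\le H_k(P)\le\sum_qz_k(q)\big(N_k+\log\mu_k(q)\big).$$
Thus $\sum_qz_k(q)\log(1/\mu_k(q))\le\log|Q|$, which forces $z_k(Q^+)\to1$.

By Lemma 9, some randomised strategy reaches a class meeting $Q^+$ with probability at least $z_k(Q^+)$. From there, uniformly chosen inner transitions reach $Q^+$ almost surely. So the optimal probability of reaching $Q^+$ is $1$. An optimal positional strategy gives the required run. ∎

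## 5 Uncomputability of the Hausdorff Measure

This section proves Theorem 2. The dimension depends only on the leading term in the logarithm of the number of prefixes. The measure also depends on lower-order terms, and we use them to test Diophantine equations.

**Lemma 12.** *Let $X$ consist of the trees that agree with a fixed tree outside a set of* free *nodes. Let $u_n$ be the number of free nodes of depth less than $n$.*

1. *If $u_n-sN_n\to\infty$, then $\mathcal H^s(X)=\infty$.*
2. *If $\liminf_n(u_n-sN_n)=-\infty$, then $\mathcal H^s(X)=0$.*
3. *If $u_n/N_n$ converges, its limit is $\dim X$.*

*Proof.* Exactly $b^{u_n}$ cylinders of height $n$ meet $X$. Use them as a cover for the upper bounds. For the lower bounds, apply (F1) to the measure that labels the free nodes independently and uniformly. It gives each of these cylinders mass $b^{-u_n}$. ∎

**Lemma 13.** *Let $g:\mathbb N\to\mathbb Z$ agree on each residue class modulo $\ell$ with a given integer polynomial. One can construct a regular set $Y\subseteq\{0,1\}^*$ that has exactly $2^{r-1}+g(r)$ words of length $r$, for all large $r$.*

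*Proof.* For each $h$, Newton's formula expresses $g(r)$, for $r>h$, as an integer combination of the functions
$$\mathbf 1[r\equiv i\bmod\ell]\binom{r-h-1}{d}.$$
The sum of the absolute values of the coefficients grows polynomially in $h$. Choose $h$ for which it is at most $2^h$. To a term with coefficient $a$ assign $|a|$ words of length $h$, using no word twice.

Start with $Y=1\{0,1\}^*$. Consider a term with indices $i,d$ and coefficient $a$, and a word $u$ assigned to it. If $a>0$, add all words $0uv$ of length congruent to $i$ in which $v$ has exactly $d$ ones. If $a<0$, remove the corresponding words $1uv$. ∎

**The equations.** By the negative solution of Hilbert's tenth problem [Ma], solvability over $\mathbb N$ is undecidable for systems of linear equations and equations of the form $xy=z$.

Replace $xy=z$ by the linear equations $p=x+y$, $p'=z+1$, $o=1$ in fresh variables, together with
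$$p^2-x^2-y^2-p'^2+z^2+o^2=0.$$
The left side equals $2(xy-z)$. Moreover, $p-x-y-p'+z+o=0$ follows from the linear equations.

We may therefore consider systems in variables $x_1,\dots,x_m$ that consist of

- linear equations $a_0+\sum_ia_ix_i=0$, and
- quadratic equations $\sum_ia_ix_i^2=0$ for which $\sum_ia_ix_i=0$ follows from the linear ones.

Let $\ell$ be $m$ plus twice the number of equations.

**The tests.** We allow $x\in(\mathbb N\cup\{\infty\})^m$, and set $x_0=0$. A *test* is an expression
$$T_x(r)=\sum_{\substack{0\le i\le m\\ x_i<\infty}}F_i(r-\ell x_i),$$
where $F_0,\dots,F_m$ are integer polynomials. In the following list, a term containing an infinite $x_i$ is omitted, in accordance with this definition. The constants in $O(\cdot)$ may depend on $x$.

- For each variable, take $2(r-\ell x_i)^2-2r^2$. This is $O(r)$ if $x_i$ is finite, and $-2r^2$ otherwise.
- For each linear equation, take both signs of $3\ell a_0r^2+\sum_ia_i\big(r^3-(r-\ell x_i)^3\big)$. For finite $x$ this equals $3\ell r^2\big(a_0+\sum_ia_ix_i\big)+O(r)$.
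- For each quadratic equation, take both signs of $\sum_ia_i\big((r-\ell x_i)^4-r^4\big)$. If $x$ is finite and satisfies the linear equations, the cubic term vanishes, and this equals $6\ell^2r^2\sum_ia_ix_i^2+O(r)$.

Add $r^2$ to each of these $\ell$ tests, and call the results $T^0,\dots,T^{\ell-1}$, with polynomials $F_i^0,\dots,F_i^{\ell-1}$. They have the following property.

> **(∗)** If $x$ is a solution in $\mathbb N^m$, then $T^j_x(r)=r^2+O(r)$ for every $j$. Otherwise $T^j_x(r)\le-r^2+O(r)$ for some $j$.

Put $G_i(r)=F_i^{\,r\bmod\ell}(r)$ and $g_i(r)=G_i(r+1)-G_i(r)$. Let $Y_i$ be the regular set that Lemma 13 gives for $g_i$.

**The language.** Choose $h$ such that $\theta=(m+1)2^{-h-1}$ satisfies $\theta\le\min(s,1-s)$. Let $v_0,\dots,v_m$ be the first $m+1$ nodes of depth $h$ in lexicographic order. Fix two letters $\circ$ and $\bullet$.

For each $x$ we define a set $X_x$ as in Lemma 12. If $x_i$ is finite, the node $v_i0^{\ell x_i}$ is a *marker* and carries $\bullet$. The free nodes are:

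- the nodes $v_i0^{\ell x_i}y$ with $x_i$ finite and $y$ a nonempty word of $Y_i$;
- the nodes $v_i0^j11y$ with $j<\ell x_i$ and $y\in\{0,1\}^*$;
- the nodes $v$ of depth at least $h$ whose binary fraction satisfies $2\theta\le0.v<s+\theta$. None of these lies below any $v_i$.

All remaining nodes carry $\circ$. Let $L=\bigcup_xX_x$.

A deterministic safety automaton for $L$ can be constructed as follows. It follows each path $v_i0^*$, counting modulo $\ell$, until it reads a marker. It recognises the free nodes by running finite word automata along the branches. The third family is regular because $s$ and $\theta$ are rational. At all other nodes it demands $\circ$.

It remains to count. Write $n=h+r$, with $r$ large. If $x_i$ is finite, the number of free nodes of depth $n$ below $v_i$ is
$$\sum_{j<\ell x_i}2^{r-j-2}+2^{r-\ell x_i-1}+g_i(r-\ell x_i)=2^{r-1}+g_i(r-\ell x_i).$$
If $x_i=\infty$, it is $2^{r-1}-1$. The third family contributes $(s-\theta)2^n+O(1)$. Since $(m+1)2^{r-1}=\theta2^n$, the total at depth $n$ is
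$$s2^n+\sum_{x_i<\infty}g_i(r-\ell x_i)+O(1).$$
Summing over depths, and using that each $\ell x_i$ is divisible by $\ell$, we obtain
$$u_n-sN_n=\sum_{x_i<\infty}G_i(r-\ell x_i)+O(r)=T_x^{\,r\bmod\ell}(r)+O(r).$$

By Lemma 12 and (∗), every $X_x$ has dimension $s$. Its measure $\mathcal H^s(X_x)$ is $\infty$ if $x$ is a solution and $0$ otherwise. There are only countably many $x$. Hence $\dim L=s$, and $\mathcal H^s(L)$ is $\infty$ if the system is solvable and $0$ if it is not. This proves Theorem 2. ∎

## 6 Examples

In the first two subsections $\Sigma=\{\mathtt a,\mathtt b,\mathtt c\}$.

### 6.1 Infinitely and finitely many occurrences of a letter

The language of trees with infinitely many $\mathtt a$'s on every branch has probability $0$ [MM]. Its automaton has two states, which record whether the last letter was $\mathtt a$. All transitions form one component, and each $S_q$ contains every tree. By Lemma 11 the dimension is $1$.

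The language of trees with finitely many $\mathtt a$'s on every branch is dense and not Borel. It is recognised by the same automaton, with priority $1$ after $\mathtt a$ and priority $0$ otherwise. The only component consists of the two loops reading $\mathtt b$ and $\mathtt c$. The optimal distribution chooses these letters uniformly, so $H_j=N_j\log_32$. Hence $\alpha_k=\log_32+2^{-k}$, and the dimension is $\log_32$.

### 6.2 Closed regular subsets do not suffice

We prove Proposition 5. Let $L$ consist of the trees in which both children of a $\mathtt c$-node are $\mathtt c$-nodes, and every branch of the form $v0^\omega$ contains $\mathtt c$.

A deterministic automaton for $L$ has states $q_1,q_2,q_{\mathtt c}$ of priorities $1,2,0$, and starts in $q_2$. From $q_1$ or $q_2$, the letters $\mathtt a$ and $\mathtt b$ lead to $(q_1,q_2)$. From any state, $\mathtt c$ leads to $(q_{\mathtt c},q_{\mathtt c})$.

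The transitions reading $\mathtt a$ and $\mathtt b$ form a component. By Lemma 8 it can receive weight $1$. Uniform letters from $\{\mathtt a,\mathtt b\}$ are then optimal, so $\dim L=\log_32$.

Now let $X\subseteq L$ be nonempty, closed and regular, with a trim automaton of $n$ states. Because $X$ is closed, every run of this automaton from its initial state reads a tree of $X$. Suppose a tree of $X$ had a node $v0^n$ not labelled $\mathtt c$. Some state would repeat among $v,v0,\dots,v0^n$. Pumping would give a tree of $X$ with no $\mathtt c$ on the branch $v0^\omega$, which is impossible.

So in every tree of $X$, all nodes containing the factor $0^n$ carry $\mathtt c$. Only $o(2^m)$ nodes of depth $m$ avoid this factor. By Lemma 12, $\dim X=0$. ∎

### 6.3 Dimensions that depend on the digits of a logarithm

This example shows that the attainable weights are not convex, and that exact comparison of dimensions runs into number theory.

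Let $|\Sigma|=6$. For a bit sequence $\xi=\xi_1\xi_2\dots$, let $X_\xi$ be the set of trees with the following form. The node $0^{i-1}$ records $\xi_i$. In the subtree at $0^{i-1}1$:

- if $\xi_i=1$, each node of even depth has a choice of two letters;
- if $\xi_i=0$, each node of odd depth has a choice of three letters.

All other letters are fixed. Put $w(\xi)=\sum_i\xi_i2^{-i}$, and write $w$ for it.

The logarithm of the number of prefixes of height $n$ of $X_\xi$, divided by $2^n$, converges along odd $n$ and along even $n$, uniformly in $\xi$. The two limits are
$$\frac{2w\log2+(1-w)\log3}{3}\qquad\text{and}\qquad\frac{w\log2+2(1-w)\log3}{3}.$$
Let $\psi(w)$ be their minimum. The first is increasing in $w$ and the second is decreasing. So $\psi$ has a unique maximum, at their crossing point $w=\log_63$.

For a nonempty closed set $\Xi$ of sequences,
$$\dim\bigcup_{\xi\in\Xi}X_\xi=\max_{\xi\in\Xi}\psi(w(\xi)).$$
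The lower bound follows from (F1). For the upper bound, split $\Xi$ according to which limit is smaller, and cover each part at heights of the corresponding parity. The at most $2^n$ choices for $\xi_1\dots\xi_n$ are negligible.

Take for $\Xi$ the sequences that avoid a given word $u$. The union is then a deterministic language. Its dimension equals that of $\bigcup_\xi X_\xi$, taken over all sequences, exactly when $u$ does not occur in the binary expansion of $\log_63$. A test for equality of dimensions would therefore decide which words occur in that expansion. We know of no procedure that does this.

## 7 Conclusion

For regular languages of infinite trees, the Hausdorff dimension is a computable real, uniformly in the automaton, and its two extreme values can be recognised exactly. The Hausdorff measure, which is computable at the exponents $0$ and $1$, is uncomputable at every rational exponent between them.

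We have not settled whether the dimension can be compared exactly with an arbitrary rational number. Section 6.3 indicates an obstacle to exact comparisons. We have also made no attempt at efficiency, and the complexity of approximating the dimension remains open.
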